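\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{K_n^{(j)}}
\newcommand{\Kb}{\overline{K}{}_n^{(j)}}
\newcommand{\fdd}{\overset{\mathrm{f.d.}}{\longrightarrow}}

\title{All levels of nested occupancy scheme in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
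In a nested occupancy scheme in random environment, $n$ balls descend a tree of boxes whose hitting probabilities are obtained by iterating a random splitting of the unit mass. Let $\K$ be the number of occupied boxes in level $j$. Apart from an exactly solvable case, its behaviour was unknown in the levels between $(\log n)^{1/2}$ and $\log n$.

We prove a law of large numbers for all levels at once. As $n,j\to\infty$, with no relation between them, $\K/\E\K$ approaches the limit of Biggins' martingale evaluated at a saddle point. This holds in mean for every stick-breaking environment, and almost surely in a class containing the Pitman--Yor environments. We then find the fluctuations in all intermediate levels $1\ll j\ll\log n$ for environments of regularly varying intensity. For stick-breaking we obtain Gaussian, stable and inverse stable limit theorems, a law of the iterated logarithm, and the infinite sequence of phase transitions conjectured by Iksanov, Marynych and Samoilenko. Finally, one formula gives the fluctuations in the late levels below the height, including the saturation levels.
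\end{abstract}

\section{Introduction}

\subsection{Definition of the model}

An \emph{environment} is a random sequence $(P_k)_{k\in\N}$ of nonnegative numbers with sum one. Attach an independent copy $(P_k(u))_{k\in\N}$ of it to every finite word $u$ over $\N$. Define weights by $P(\varnothing):=1$ and $P(uk):=P(u)P_k(u)$. The words of length $|u|=j$ are the boxes of level $j$. Given the weights, balls start at the root and move independently, passing from $u$ to $uk$ with probability $P_k(u)$. This is the \emph{nested occupancy scheme in random environment} of Bertoin \cite{Ber}. We write $\K(r)$ for the number of boxes of level $j$ visited by at least $r$ of the first $n$ balls, and $\K:=\K(1)$.

The most studied environment is \emph{stick-breaking}, whose first level is the Bernoulli sieve \cite{Gne}. Let $\xi_1,\xi_2,\ldots$ be independent copies of a positive random variable $\xi$, with partial sums $S_k$, $S_0=0$. Then
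\begin{equation}\label{stick}
P_k=e^{-S_{k-1}-\eta_k},\qquad\text{where}\quad e^{-\eta_k}=1-e^{-\xi_k}.
\end{equation}
In this case we write $\eta:=\eta_1$, $\mu:=\E\xi$ and $\sigma^2:=\mathrm{Var}\,\xi$.

A level is \emph{early} if $j$ is fixed, \emph{intermediate} if $j\to\infty$ and $j=o(\log n)$, and \emph{late} if $j$ is of order $\log n$. Gnedin and Iksanov \cite{GI} proved functional limit theorems for the early levels. Bertoin \cite{Ber} and Iksanov and Mallein \cite{IM} proved strong laws for the late levels, in which the limit of Biggins' martingale appears. The height, that is, the first level in which all balls are separated, is of order $\log n$ \cite{Jos}; see \cite{Ma} for its fluctuations in continuous time.

The intermediate levels have been studied for stick-breaking. Buraczewski, Dovgay and Iksanov \cite{BDI} proved a central limit theorem in all of them when $e^{-\xi}$ is uniform. That case is exactly solvable and is related to random recursive trees \cite{FHN,IK}. For general $\xi$ of finite variance they reached $j=o((\log n)^{1/3})$. Iksanov, Marynych and Samoilenko \cite{IMS} reached $j=o((\log n)^{1/2})$, assuming $\E\eta<\infty$. Heavy tails are treated in \cite{IMR,BI}, again up to a power of $\log n$ with exponent at most $1/2$. In all these results the fluctuations come from the first splitting, a phenomenon called \emph{root dominance}. The theorem of \cite{IMS} is a partial solution of a conjecture in \cite{BDI} on how far root dominance extends. Beyond $(\log n)^{1/2}$, even the weak law of large numbers is left as a conjecture in \cite{IMS}. Asymptotics of the relevant first moments were found in \cite{BIM}.

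We treat all intermediate levels, in general environments, and join them to the late levels. The earlier proofs compare mean values with explicit powers of $\log n$, and this comparison fails at $j\asymp(\log n)^{1/2}$. We use only \emph{ratios} of mean values. They are controlled by an entropy argument of Csisz\'ar \cite{Csi}, which needs neither a local limit theorem nor a nonlattice assumption (Proposition~\ref{gibbs}). The second tool is a pair of martingale estimates which are uniform in $n$ and $j$ (Propositions~\ref{lp} and~\ref{as}).

\subsection{Standing assumptions}

Boxes of weight zero are ignored throughout. The positions $V(u):=-\log P(u)$ form a branching random walk (BRW). Put
\[
Z_j(x):=\#\{|u|=j:V(u)\le x\},\quad U_j:=\E Z_j,\quad N:=Z_1,\quad U:=U_1 .
\]
Note that $Z_j(x)\le e^x$. We identify these functions with measures on $[0,\infty)$, so that $U_j$ is the convolution power $U^{*j}$. We always assume that $U$ is not carried by one point. This only excludes splitting into a fixed number of equal parts. Let
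\[
L(\theta):=\int e^{-\theta x}U(\dd x),\quad\lambda:=\log L,\quad
\alpha:=\inf\{\theta\ge0:L(\theta)<\infty\}\in[0,1].
\]
Then $L(2)<L(1)=1<L(0)$, and $\lambda$ is strictly convex where finite. If $L(\theta)<\infty$, Biggins' martingale and its limit are
\[
W_j(\theta):=L(\theta)^{-j}\sum_{|u|=j}e^{-\theta V(u)},\qquad W(\theta):=\lim_{j\to\infty}W_j(\theta).
\]
For $r\in\{1,2\}$ and $a\ge0$, let $\theta_r(a)$ be the point of $[0,r]$ at which $\theta a+\lambda(\theta)$ is minimal. It is continuous in $a$ and tends to $\alpha$ as $a\to\infty$. The \emph{saddle point} of level $j$ is
\[
\theta_{n,j}:=\theta_1(j^{-1}\log n).
\]

The letters $c,C$ denote positive constants and $\Xi$ denotes an a.s.\ finite random variable; all may change from line to line. Each result specifies which of the following conditions it uses.

\begin{itemize}
\item[(R)] The function $R(x):=e^{-\alpha x}\,\E\sum_k\min(1,e^xP_k)$ satisfies $R(y)\le CR(x)$ whenever $0<x/2\le y\le2x$.
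\item[(M)] For some $p\in(1,2]$ and all $x\ge0$, $\|N(x)\|_p\le C(1+U(x))$.
\item[(S)] There are $p\in(1,2]$ and a function $D\ge0$ of $(P_k)$, with $\E D=1$ and $\E D^p<\infty$, such that $\E|N(x)-DU(x)|^p\le C(1+U(x))$ for all $x\ge0$.
\end{itemize}
Condition (S) implies (M). Since $e^{\alpha x}R(x)=\int_0^\infty U(x+y)e^{-y}\dd y$, condition (R) holds if $\alpha<1$ and $e^{-\alpha x}U(x)$ has the same doubling property for large $x$, for instance if it is regularly varying. The next lemma is proved in Section~\ref{app:ex}.

\begin{lemma}\label{examples}
{\rm (a)} If the number of positive $P_k$ has a finite moment of order $p\in(1,2]$, then {\rm (R)} and {\rm (S)} hold with $\alpha=0$ and $D=1$.

{\rm (b)} Every stick-breaking environment satisfies {\rm (R)} and {\rm (M)} with $\alpha=0$. If $\E\xi^p<\infty$ for some $p\in(1,2]$, then {\rm (S)} holds with this $p$ and $D=1$.

{\rm (c)} The Pitman--Yor environment with parameters $\alpha\in(0,1)$ and $\vartheta>-\alpha$ satisfies {\rm (R)}, {\rm (S)} and $L(\alpha)=\infty$. Here $D$ is its $\alpha$-diversity, normalized to have mean one.
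\end{lemma}

\section{Main results}

Our first result imposes no relation between the level and the number of balls.

\begin{theorem}\label{all}
{\rm (I)} Under {\rm (R)} and {\rm (M)},
\[
\lim_{m\to\infty}\ \sup_{n,j\ge m}\E\Big|\frac{\K}{\E\K}-W(\theta_{n,j})\Big|=0 .
\]
{\rm (II)} Under {\rm (R)} and {\rm (S)},
\[
\lim_{m\to\infty}\ \sup_{n,j\ge m}\Big|\frac{\K}{\E\K}-W(\theta_{n,j})\Big|=0\quad\text{a.s.}
\]
Condition {\rm (R)} is not needed if the suprema are restricted to $\log n\le Aj$ for a fixed $A$.
\end{theorem}

When $\theta_{n,j}$ has a limit in $(\alpha,1)$, this is a ratio form of the laws in \cite{Ber} and \cite[Theorem 2.1(IV)]{IM}, which are proved under a nonlattice assumption instead of (S). The theorem also covers the intermediate levels, and the late levels with $\theta_{n,j}=\alpha>0$, which are absent from the classification in \cite{IM}. For the latter, see also Stonner \cite{Sto}, who studies BRWs with a heavy-tailed associated random walk under a condition of the same type as (M).

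\begin{remark}
Condition (M) cannot be dropped. Split into $k\ge2$ equal parts with probability proportional to $k^{-3/2}(\log k)^{-3}$. Then $U(x)\asymp e^{x/2}x^{-3}$, so (R) holds with $\alpha=1/2$. In intermediate levels $\theta_{n,j}=1/2$ eventually, and $\E W(1/2)=1$ by Biggins' theorem \cite{Lyo}. However, every level is finite and $\E K_n^{(1)}\to\infty$. Hence $\K/\E\K\to0$ in probability if $j\to\infty$ slowly enough.
\end{remark}

Up to and including Theorem~\ref{lil}, $(j_n)$ is any sequence of positive integers with
\begin{equation}\label{inter}
j_n\to\infty\quad\text{and}\quad a_n:=\frac{\log n}{j_n}\to\infty .
\end{equation}

\begin{corollary}\label{slln}
{\rm (a)} If {\rm (R)} and {\rm (S)} hold and $L(\alpha)=\infty$, then $K_n^{(j_n)}/\E K_n^{(j_n)}\to D$ a.s.

{\rm (b)} If $U$ is regularly varying of index $\rho>0$, then
\[
\E K_n^{(j_n)}\sim(2\pi\rho j_n)^{-1/2}\min_{\theta\in[0,1]}n^\theta L(\theta)^{j_n}.
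\]

{\rm (c)} Consider stick-breaking with $\E\xi^d+\E\eta^{d-1}<\infty$ for an integer $d\ge2$. There are constants $\gamma_2,\ldots,\gamma_{d-1}$ such that, whenever $j_n=o((\log n)^{1-1/d})$,
\[
K_n^{(j_n)}\sim\frac{(\log n)^{j_n}}{j_n!\,\mu^{j_n}}\exp\Big(\sum_{k=2}^{d-1}\frac{\gamma_kj_n^k}{(\log n)^{k-1}}\Big)\quad\text{a.s.}
\]
\end{corollary}

Part (c), with convergence in probability, is the conjecture stated in \cite[Section 1]{IMS}. Part (b) is a saddle point formula of the kind obtained in \cite{BIM}.

For stick-breaking with finite variance the limit in (a) equals one. Our second main result identifies the fluctuations around it. Put
\[
\mathcal K_n(s):=\frac{K_n^{(\lfloor sj_n\rfloor)}}{\E K_n^{(\lfloor sj_n\rfloor)}},\qquad s>0,
\]
and write $\fdd$ for convergence of finite-dimensional distributions in $s>0$.

\begin{theorem}\label{fluct}
Let $U$ be regularly varying of index $\rho>0$. Let $b$ be either $U$ or a regularly varying function with index in $(0,\rho)$, and put $Y_x(y):=(N(xy)-U(xy))/b(x)$. Assume that, as $x\to\infty$,
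\begin{itemize}
\item[\rm (i)] $\|N(x)-U(x)\|_p=O(b(x))$ for some $p\in(1,2]$;
\item[\rm (ii)] for some process $Y$, $(Y_x(y_i(x)))_{i\le m}$ converges in distribution to $(Y(y_i))_{i\le m}$ whenever $m\in\N$ and $y_i(x)\to y_i>0$.
\end{itemize}
Then, for every sequence satisfying \eqref{inter},
\begin{equation}\label{limit}
\frac{U(a_n)}{b(a_n)}\big(\mathcal K_n(s)-1\big)\ \fdd\ \frac{(\rho s)^{1+\rho}}{\Gamma(1+\rho)}\int_0^\infty Y(y)e^{-\rho sy}\dd y .
\end{equation}
Moreover, with $\theta=\theta_{n,j_n}$,
\begin{equation}\label{root}
\E|\mathcal K_n(1)-W(\theta)|+\E|\mathcal K_n(1)-W_1(\theta)|=o\big(b(a_n)/U(a_n)\big).
\end{equation}
\end{theorem}

The integral in \eqref{limit} is an $L^1$-limit of Riemann sums; it is the pathwise integral when $Y$ is c\`adl\`ag. Condition (ii) follows from $J_1$- or $M_1$-convergence to a process without fixed discontinuities. In particular, the hypotheses under which \cite[Theorem 2.1]{GI} treats early levels suffice for all intermediate levels. Relation \eqref{root} shows that the approximation in Theorem~\ref{all} is accurate on the scale of the fluctuations. It also shows that root dominance holds whenever $j=o(\log n)$, because $W_1(\theta)$ depends only on the first splitting.

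\begin{corollary}\label{sb}
Consider stick-breaking, with no assumption on $\eta$.

{\rm (a)} Let $\xi$ be in the domain of attraction of a stable law of index $\beta\in(1,2]$. Choose $b$ so that $(x-S_{\lfloor x/\mu\rfloor})/(\mu b(x))$ converges in distribution to $Y(1)$, where $Y$ is a nondegenerate centred $\beta$-stable L\'evy process. Then
\[
\frac{a_n}{\mu b(a_n)}\big(\mathcal K_n(s)-1\big)\ \fdd\ s\int_0^\infty e^{-sy}\dd Y(y).
\]
In particular, if $\sigma^2\in(0,\infty)$ and $B$ is a standard Brownian motion, then
\begin{equation}\label{clt}
\Big(\frac{\mu\log n}{\sigma^2j_n}\Big)^{1/2}\big(\mathcal K_n(s)-1\big)\ \fdd\ s\int_0^\infty e^{-sy}\dd B(y).
\end{equation}

{\rm (b)} Let $\P(\xi>x)$ be regularly varying of index $-\beta$, where $\beta\in(0,1)$. Let $\mathcal I$ be the inverse $\beta$-stable subordinator with $\E\mathcal I(y)=y^\beta$. Then
\[
\mathcal K_n(s)\ \fdd\ \frac{(\beta s)^\beta}{\Gamma(1+\beta)}\int_0^\infty e^{-\beta sy}\dd\mathcal I(y).
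\]
\end{corollary}

These limit processes were found in \cite{BDI,IMS,IMR,BI} for the restricted ranges of levels recalled above. Thus the phase transitions of Corollary~\ref{slln}(c) affect only the mean. With second moments we can say more.

\begin{theorem}\label{lil}
Consider stick-breaking with $\sigma^2\in(0,\infty)$ and $\E\eta^2<\infty$. Then \eqref{clt} holds in the $J_1$-topology on the Skorokhod space over $(0,\infty)$. If $(j_n)$ is nondecreasing, the set of limit points of
\[
\Big(\frac{\mu a_n}{\sigma^2\log\log a_n}\Big)^{1/2}\Big(\frac{K_n^{(j_n)}}{\E K_n^{(j_n)}}-1\Big)
\]
is a.s.\ $[-1,1]$.
\end{theorem}

Laws of the iterated logarithm for fixed generations of the BRW are proved in \cite{IKK,Bra}.

We finally return to the late levels. As in \cite{IM}, put
\[
a_\star:=\max_{\theta\in[1,2]}\big(-\lambda(\theta)/\theta\big),\qquad\bar a:=\lim_{\theta\downarrow\alpha}(-\lambda'(\theta)).
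\]
For $\theta\ne1$ let $\mathcal W(\theta):=(W(\theta)-1)/(1-\theta)$, and let
\[
\mathcal W(1):=\lim_{k\to\infty}\Big(\sum_{|u|=k}P(u)V(u)+k\lambda'(1)\Big).
\]

\begin{theorem}\label{late}
Assume that $U$ is not carried by an arithmetic progression. Let $a\in(a_\star,\bar a)$ and $j_n\sim a^{-1}\log n$. Then
\[
\lim_{n\to\infty}\frac{K_n^{(j_n)}-\E K_n^{(j_n)}}{\E K_n^{(j_n)}(2)}=\mathcal W(\theta_2(a))\quad\text{a.s.}
\]
\end{theorem}

None of (R), (M), (S) is assumed here. For $a\ne-\lambda'(1)$ this agrees with parts (II) and (IV) of \cite[Theorem 2.1]{IM}, without their restriction on $\log n-aj_n$. In the saturation levels $a=-\lambda'(1)$, the law in \cite{IM} has a deterministic limit, and Theorem~\ref{late} gives the fluctuations around it. Derivatives of Biggins' martingale play a similar role at the mode of tree profiles \cite{FHN,GK}. For nonlattice stick-breaking with $\sigma^2\in(0,\infty)$ we have $\bar a=\infty$, so \eqref{clt} and Theorem~\ref{late} together cover every density $a\in(a_\star,\infty]$.

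\section{Branching random walk estimates}

For $r\in\{1,2\}$, let $\phi_r(x)$ be the probability that a Poisson variable of mean $e^x$ is at least $r$. Put
\[
G_{j,r}(t):=\int\phi_r(t-x)U_j(\dd x),\qquad G_j:=G_{j,1}.
\]
These are the mean values in the Poissonized scheme. We have $c\min(1,e^{rx})\le\phi_r(x)\le\min(1,e^{rx})$ and $0\le\phi_r'\le r\phi_r$. Therefore
\begin{equation}\label{chernoff}
G_{j,r}(t)\le e^{\theta t}L(\theta)^j\quad(0\le\theta\le r),\qquad0\le G_{j,r}'\le rG_{j,r}.
\end{equation}
Let $f_{n,r}(x)$ be the probability that a binomial variable with parameters $n$ and $e^{-x}$ is at least $r$. Then $\E\K(r)=\int f_{n,r}\dd U_j$, and
\begin{equation}\label{depois}
\lim_{n\to\infty}\ \sup_{x\ge0}\Big|\frac{f_{n,r}(x)}{\phi_r(\log n-x)}-1\Big|=0 .
\end{equation}
To check this, consider sequences along which $ne^{-x}$ converges in $[0,\infty]$.

\begin{proposition}\label{gibbs}
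Let $j\to\infty$, $t\ge0$ and $t/j\to a_\infty\in[0,\infty]$. If $a_\infty=\infty$, assume that $r=1$ and that {\rm (R)} holds. Put $\theta=\theta_r(t/j)$. Then, for every fixed $k$,
\begin{equation}\label{ratio}
\int\Big|\frac{G_{j-k,r}(t-x)}{G_{j,r}(t)}-\frac{e^{-\theta x}}{L(\theta)^k}\Big|\,U_k(\dd x)\to0,
\end{equation}
and the integrand tends to zero at every point of the support of $U_k$. If $a_\infty<\infty$, then also
\begin{equation}\label{cramer}
G_{j,r}(t)=e^{\theta t+o(j)}L(\theta)^j.
\end{equation}
\end{proposition}

Call a finite or infinite sequence $h=(h_0,h_1,\ldots)$ of continuous nonincreasing functions $[0,\infty)\to[0,1]$ an \emph{admissible family} if
\[
h_0(0)=1,\qquad h_{k+1}\le h_k,\qquad h_k(x)=\int h_{k+1}(x+y)U(\dd y).
\]
Then $M_k=M_k(h):=\sum_{|u|=k}h_k(V(u))$ is a martingale of mean one. We use three examples.
\begin{itemize}
\item The \emph{exponential family} $h_k(x)=e^{-\theta x}L(\theta)^{-k}$, where $\theta\in[0,1]$ and $L(\theta)<\infty$. Here $M_k=W_k(\theta)$.
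\item The \emph{Poisson family} $h_k(x)=G_{j-k}(t-x)/G_j(t)$, $k\le j$.
\item The \emph{occupancy family} $h_k(x)=\int f_{n,1}(x+y)U_{j-k}(\dd y)/\E\K$, $k\le j$. Here $M_j=\Kb/\E\K$, where $\Kb$ is the conditional mean of $\K$ given the weights.
\end{itemize}
In the last two cases $h_{k+1}\le h_k$ because $1-e^{-z}$ and $1-(1-z)^n$ are subadditive in $z$.

The first martingale estimate follows the $L^p$ method of Biggins \cite{Big}.

\begin{proposition}\label{lp}
Let $p\in(1,2]$. There are $c,C$ such that every admissible family satisfies
\begin{equation}\label{decay}
h_k(x)\le Ce^{-c\min(k,x)},\qquad\int h_k^p\,\dd U_k\le\min\big(h_k(0)^{p-1},Ce^{-ck}\big).
\end{equation}
If $\|N(x)-U(x)\|_p\le A_1+A_2U(x)$ for all $x\ge0$, then
\begin{equation}\label{incr}
\E|M_{k+1}-M_k|^p\le2\int(A_1h_{k+1}+A_2h_k)^p\,\dd U_k .
\end{equation}
\end{proposition}

Applying \eqref{decay} to the occupancy family with $k=j$ and $x=\log n$ gives
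\begin{equation}\label{meanlow}
\E\K\ge c\,e^{c\min(j,\log n)}.
\end{equation}

\begin{proposition}\label{as}
Assume {\rm (S)}. There are $c$ and $\Xi$ such that a.s., simultaneously for all admissible families,
\begin{itemize}
\item[\rm (a)] $|M_{k+1}-M_k|\le\Xi e^{-ck}$ for $k\ge0$;
\item[\rm (b)] $|M_k-D|\le\Xi\,h_1(0)^c$ for $k\ge1$;
\item[\rm (c)] $|M_k-M_1|\le\Xi\,h_2(0)^{3/10}$ for $k\ge2$, provided that $p=2$ and $D=1$.
\end{itemize}
Furthermore, for every $k$, the ratio $Z_k/(U_0+\cdots+U_k)$ is a.s.\ bounded on $[0,\infty)$.
\end{proposition}

The last estimate controls the randomness of the balls.

\begin{proposition}\label{balls}
We have $\E|\K-\Kb|\le(\E\K)^{1/2}$. Almost surely, for all $n,j\in\N$,
\[
|\K-\Kb|\le\Xi\,j^2\big(1+\min(\Kb,n-\Kb)\big)^{4/5}.
\]
If $L(\theta)<\infty$, then $n^\theta L(\theta)^jW_j(\theta)$ is an upper bound for $\Kb$ when $\theta\in[0,1]$, and for $n-\Kb$ when $\theta\in[1,2]$.
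\end{proposition}

The four propositions are proved in the Appendix. We shall also use the following form of Fubini's theorem. Given an admissible family, let $H_k$ be the measure on $[0,\infty]$ with $H_k([x,\infty])=h_k(x)$. For any measure $\Phi$ on $[0,\infty)$, identified with its distribution function,
\begin{equation}\label{fubini}
\int h_k\,\dd\Phi=\int\Phi\,\dd H_k=\int(\Phi*U)\,\dd H_{k+1}.
\end{equation}

\section{Proofs of the main results}

Unless stated otherwise, $t=\log n$, $h$ is the occupancy family and $M_k=M_k(h)$.

\subsection{All levels. Proof of Theorem~\ref{all}}

It suffices to consider sequences of pairs $(n,j)$ with $\min(n,j)\to\infty$ and $t/j\to a_\infty\in[0,\infty]$. Along such a sequence $\theta:=\theta_{n,j}$ has a limit $\theta_\infty$. By \eqref{depois} and Proposition~\ref{gibbs}, for fixed $k$,
\begin{equation}\label{hk}
\int|h_k(x)-e^{-\theta x}L(\theta)^{-k}|\,U_k(\dd x)\to0,
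\end{equation}
and the integrand tends to zero on the support of $U_k$. This is the only use of (R), and it is needed only if $a_\infty=\infty$.

\medskip
\noindent{\sc Part (I)}. By \eqref{hk}, $\E|M_k-W_k(\theta)|\to0$ for fixed $k$. By (M) and Proposition~\ref{lp},
\[
\|M_j-M_k\|_p+\|W(\theta)-W_k(\theta)\|_p\le Ce^{-ck}
\]
uniformly in $n$ and $j\ge k$. Hence $\E|M_j-W(\theta)|\to0$. Proposition~\ref{balls} and \eqref{meanlow} give $\E|\K/\E\K-M_j|\to0$.

\medskip
\noindent{\sc Part (II)}. We work on a single event of probability one on which the following hold: the conclusions of Propositions~\ref{as} and~\ref{balls}; each $Z_k$ is carried by the support of $U_k$, and is finite if $L(0)<\infty$; each $W_k$ is continuous on $[0,1]\cap\{L<\infty\}$; and $\sup_kW_k(2)<\infty$.

\smallskip
\noindent{\sc Step 1}. We show that $\K/\E\K-M_j\to0$. Put $j_0:=\lceil2t/|\lambda(2)|\rceil$. Proposition~\ref{as}(a) gives $\Kb\le\Xi\,\E\K$. So for $j\le j_0$ the difference is at most $\Xi j^2(\E\K)^{-1/5}$ in absolute value, which tends to zero by \eqref{meanlow}.

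Next, Proposition~\ref{balls} gives $n-\overline K{}_n^{(j_0)}\le W_{j_0}(2)=O(1)$, and therefore $n-K_n^{(j_0)}=O(t^2)$. Both $\K$ and $\Kb$ are nondecreasing in $j$ and at most $n$. For $j>j_0$ they thus differ by $O(t^2)$, whereas $\E\K\ge cn^c$.

\smallskip
\noindent{\sc Step 2}. Suppose that $L(\theta_\infty)=\infty$, so that $L(\theta)\to\infty$. Then $h_1(x)\to0$ at any point $x$ of the support of $U$. By \eqref{chernoff} and \eqref{depois}, $h_1(0)\le Ce^xh_1(x)\to0$. Proposition~\ref{as}(b) shows that both $M_j$ and $W(\theta)$ tend to $D$.

\smallskip
\noindent{\sc Step 3}. Suppose that $L(\theta_\infty)<\infty$. By Proposition~\ref{as}(a) and continuity of $W_k$, it suffices to prove that $M_k\to W_k(\theta_\infty)$ for fixed $k$. Put $g_k(x):=e^{-\theta_\infty x}L(\theta_\infty)^{-k}$. By \eqref{hk} and Scheff\'e's lemma, $h_k\to g_k$ in $L^1(U_k)$ and at every atom of $Z_k$. If $Z_k$ is finite, we are done.

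Otherwise $\theta_\infty>0$. Given $\eps>0$, choose an atom $A>1/\eps$ of $Z_k$ with $g_k(A)<\eps$. Only finitely many atoms lie in $[0,A]$, and eventually $h_k\le\eps$ on $(A,\infty)$. The last assertion of Proposition~\ref{as}, applied to the nonincreasing function $\min(h_k,\eps)$, gives
\[
\int_{(A,\infty)}h_k\,\dd Z_k\le\Xi\sum_{i=0}^k\int\min(h_i,\eps)\,\dd U_i\ \longrightarrow\ \Xi\sum_{i=0}^k\int\min(g_i,\eps)\,\dd U_i ,
\]
where $\Xi$ depends only on $k$ and the weights. The right-hand side vanishes as $\eps\to0$, by dominated convergence. \qed

\medskip
Steps 1 and 2 also prove Corollary~\ref{slln}(a).

\subsection{Mean values in intermediate levels. Proof of Corollary~\ref{slln}}

\begin{lemma}\label{kernel}
Let $U$ be regularly varying of index $\rho>0$. Let $a,j,t\to\infty$ with $ja/t\to s\in(0,\infty)$, and put $\theta=\theta_1(t/j)$. Then, for every $y\in\R$,
\begin{equation}\label{w}
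\frac{U(a)G_{j-1}(t-ay)}{G_j(t)}\to w_s(y):=\frac{(\rho s)^\rho e^{-\rho sy}}{\Gamma(1+\rho)},\qquad\frac{G_j(t-ay)}{G_j(t)}\to e^{-\rho sy}.
\end{equation}
Furthermore, $U(a)e^{-\theta ay}/L(\theta)\to w_s(y)$ and $G_j(t)\sim(2\pi\rho j)^{-1/2}e^{\theta t}L(\theta)^j$.
\end{lemma}

\begin{proof}
Here $\alpha=0$, $L(0)=\infty$ and (R) holds. Thus $\theta\downarrow0$ and eventually $-\lambda'(\theta)=t/j$. Karamata's theorem and the monotone density theorem \cite[Section 1.7]{BGT} give $L(\theta)\sim\Gamma(1+\rho)U(1/\theta)$ and $-\theta\lambda'(\theta)\to\rho$. Hence $\theta a\to\rho s$, and $U(a)e^{-\theta ay}/L(\theta)\to w_s(y)$ locally uniformly.

Substitute $x=ay$ in \eqref{ratio} with $k=1$. The measures $U(a\,\dd y)/U(a)$ converge vaguely to $\dd(y^\rho)$, which charges every interval in $(0,\infty)$. The first ratio in \eqref{w} is monotone in $y$ and $w_s$ is continuous. So the first limit in \eqref{w} holds for $y>0$.

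Since $a=o(t)$, we may apply this limit to $(j+1,t+ay_1)$ instead of $(j,t)$, for any $y_1>0$. Dividing the results for $y=y_2>0$ and $y=y_1$ proves the second limit in \eqref{w} at $y_2-y_1$, hence on $\R$. Used with $j-1$, it extends the first limit to $\R$.

For the last assertion, let $X_i$ be independent with law $e^{-\theta x}U(\dd x)/L(\theta)$. Put $\zeta:=\theta(t-X_1-\cdots-X_j)$, which is centred. Then
\[
G_j(t)=e^{\theta t}L(\theta)^j\,\E\big[e^{-\zeta}\phi_1(\zeta/\theta)\big].
\]
As $L(\theta(1+z))/L(\theta)\to(1+z)^{-\rho}$ for $z>-1$, the variable $\theta X_1$ converges with all moments to a gamma law of variance $\rho$. So the characteristic function $\chi$ of $\zeta$ satisfies $\chi(zj^{-1/2})\to e^{-\rho z^2/2}$, and eventually $|\chi(z)|\le e^{-cjz^2}$ on any given compact set.

Let $g$ be continuous and integrable, with compactly supported Fourier transform. By Fourier inversion, $j^{1/2}\E g(\zeta+x)$ is bounded uniformly in $x$ and tends to $(2\pi\rho)^{-1/2}\int g$. Such test functions determine vague convergence \cite[Chapter 10]{Bre}. Thus $j^{1/2}\P(\zeta\in\dd y)\to(2\pi\rho)^{-1/2}\dd y$ vaguely, and the masses of unit intervals are uniformly bounded. Finally, $e^{-y}\phi_1(y/\theta)\le e^{-|y|}$ for $\theta\le1/2$, and this function tends to $e^{-y}\1_{\{y>0\}}$ uniformly away from zero. Hence $j^{1/2}\E[e^{-\zeta}\phi_1(\zeta/\theta)]\to(2\pi\rho)^{-1/2}$.
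\end{proof}

\begin{proof}[Proof of Corollary~\ref{slln}]
Part (b) follows from Lemma~\ref{kernel} and \eqref{depois}. In part (c) we have $U(x)\sim x/\mu$ (see Section~\ref{app:ex}) and
\[
\mu\theta L(\theta)=\E e^{-\theta\eta}\Big/\frac{1-\E e^{-\theta\xi}}{\mu\theta}.
\]
This is a ratio of Laplace transforms of two probability laws with finite moments of order $d-1$. Therefore $\lambda(\theta)=-\log(\mu\theta)+\Pi(\theta)+O(\theta^{d-1})$ for a polynomial $\Pi$ with $\Pi(0)=0$. Put $j=j_n$ and $z=j/t$. Since $\theta=\theta_{n,j}\sim z$,
\[
\theta t/j+\lambda(\theta)=-\log(\mu z)+\min_{1/2\le x\le2}\big(x-\log x+\Pi(zx)\big)+O(z^{d-1}).
\]
By the implicit function theorem the minimum is analytic in $z$ near zero. Write it as $1+\sum_{k\ge2}\gamma_kz^{k-1}$. Since $jz^{d-1}\to0$, the claim follows from (a), (b), Lemma~\ref{examples}(b) and Stirling's formula.
\end{proof}

\subsection{Intermediate levels. Proofs of Theorems~\ref{fluct} and~\ref{lil}}

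\begin{proof}[Proof of Theorem~\ref{fluct}]
Fix $s>0$. Write $a=a_n$, $j=\lfloor sj_n\rfloor$ and $\delta_n=b(a)/U(a)$. By (i) and Potter's bounds, for large $a$ and all $x\ge0$,
\begin{equation}\label{potter}
\|N(x)-U(x)\|_p\le C\delta_n\big(U(a)+U(x)\big).
\end{equation}

\noindent{\sc Step 1: the balls}. We have
\begin{equation}\label{huge}
\E\K\ge U_j(t)/2\ge U(t/j)^j/2 .
\end{equation}
This exceeds every fixed power of $U(a)$ eventually. So Proposition~\ref{balls} gives $\E|\mathcal K_n(s)-M_j|=o(\delta_n)$.

\smallskip
\noindent{\sc Step 2: the generations after the first}. Let $\hat h$ be the Poisson family with parameters $(j,t+a)$. By Lemma~\ref{kernel}, $G_j(t+a)\le CG_j(t)$ and $\hat h_1(0)\to0$. Since $G_{i+1}=G_i*U$ and $G_i$ is nondecreasing,
\[
U(a)G_{j-k-1}(t-x)\le G_{j-k}(t+a-x).
\]
Together with \eqref{depois}, this yields $U(a)h_{k+1}+h_k\le C\hat h_k$ for all $k<j$. By \eqref{potter} and Proposition~\ref{lp},
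\[
\|M_j-M_1\|_p\le C\delta_n\sum_{k\ge1}\min\big(\hat h_1(0)^{p-1},Ce^{-ck}\big)^{1/p}=o(\delta_n).
\]

\noindent{\sc Step 3: the first generation}. Define measures on $[0,\infty)$ by $m_{n,s}([y,\infty))=U(a)h_1(ay)$ and $m_s([y,\infty))=w_s(y)$. By Lemma~\ref{kernel} and \eqref{depois}, $m_{n,s}\to m_s$ weakly. By \eqref{fubini},
\begin{equation}\label{first}
M_1-1=\delta_n\int Y_a\,\dd m_{n,s},\qquad\int\frac{U(ay)}{U(a)}m_{n,s}(\dd y)=1=\int y^\rho\,m_s(\dd y).
\end{equation}
As $U(ay)/U(a)\to y^\rho$ locally uniformly, the second identity implies
\begin{equation}\label{tail}
\lim_{A\to\infty}\limsup_{n\to\infty}\int_{y\notin[1/A,A]}\Big(1+\frac{U(ay)}{U(a)}\Big)m_{n,s}(\dd y)=0 .
\end{equation}
By \eqref{potter}, the part of $\int Y_a\,\dd m_{n,s}$ outside $[1/A,A]$ is therefore negligible in $L^1$ as $A\to\infty$.

If $y_n$ and $y_n'$ have a common positive limit, then $Y_a(y_n)-Y_a(y_n')\to0$ in probability by (ii), and in $L^1$ by \eqref{potter}. So the maps $y\mapsto Y_a(y)\in L^1$ are asymptotically equicontinuous on $[1/A,A]$. Consequently, for every $\eps>0$, all large $A$ and every sufficiently fine partition $(y_i)$ of $[1/A,A]$,
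\begin{equation}\label{riemann}
\limsup_{n\to\infty}\E\Big|\int Y_a\,\dd m_{n,s}-\sum_iY_a(y_i)\,m_s([y_i,y_{i+1}))\Big|\le\eps .
\end{equation}
By Fatou's lemma, $Y$ is $L^1$-continuous on $(0,\infty)$ and $\E|Y(y)|\le C(1+y^\rho)$. Hence $\int Y\dd m_s$ exists and is approximated by the corresponding sums. By (ii) these sums converge in distribution, jointly for finitely many $s$. This proves \eqref{limit}.

\smallskip
\noindent{\sc Step 4}. Take $s=1$. By Lemma~\ref{kernel}, Steps 2 and 3 also apply to the exponential family with parameter $\theta=\theta_{n,j}$, with $\hat h$ equal to that family. Thus $\E|W(\theta)-W_1(\theta)|=o(\delta_n)$, and $(W_1(\theta)-1)/\delta_n$ is approximated by the same sums as in \eqref{riemann}. This proves \eqref{root}.
\end{proof}

Corollary~\ref{sb} follows from Theorem~\ref{fluct} by integration by parts. The hypotheses of the theorem are checked in Section~\ref{app:ex}.

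\begin{proof}[Proof of Theorem~\ref{lil}]
Keep the notation above, with $\rho=1$ and $b(x)=\sigma\mu^{-3/2}x^{1/2}$. Then $\delta_n\sim\sigma(\mu a)^{-1/2}$. Lemma~\ref{kernel} holds along arbitrary sequences, so its consequences, including \eqref{tail}, are locally uniform in $s>0$. In particular $h_2(0)=O(a^{-2})$.

Condition (S) holds with $p=2$ and $D=1$. Hence Proposition~\ref{as}(a),(c), Proposition~\ref{balls}, \eqref{huge} and \eqref{first} give
\begin{equation}\label{strong}
\mathcal K_n(s)-1=\delta_n\int Y_a\,\dd m_{n,s}+O(a^{-3/5})\quad\text{a.s.},
\end{equation}
locally uniformly in $s$. Moreover, \eqref{tail} yields the following deterministic fact.
\begin{quote}
$(*)$ If $g_n\to g$ locally uniformly, $g$ is continuous and $|g_n(y)|\le C(1+y)$, then $\int g_n\dd m_{n,s}\to s^2\int_0^\infty g(y)e^{-sy}\dd y$ locally uniformly in $s>0$.
\end{quote}

Let $\nu(x):=\#\{k\ge0:S_k\le x\}$. Since $\eta_k=o(k^{1/2})$ a.s., we have $\nu(x-o(x^{1/2}))\le N(x)\le\nu(x)$ a.s. Also, $U(x)=x/\mu+O(1)$ by Lorden's inequality and $\E\eta<\infty$. So the theorems of Donsker and Strassen for renewal counting processes \cite[Chapter 5]{Gut} pass from $\nu$ to $N$. They say that, in the locally uniform topology as $x\to\infty$, $Y_x$ converges weakly to $B$, and $(2\log\log x)^{-1/2}Y_x$ is a.s.\ relatively compact with limit set
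\[
\mathcal S:=\Big\{g\text{ absolutely continuous}:g(0)=0,\ \int_0^\infty g'(y)^2\dd y\le1\Big\}.
\]

Put $d_k:=a^{1/2}+ka^{-1/2}$, so that $\sum_{k\ge0}d_k^{-2}\le2$ for $a\ge1$. By the H\'ajek--R\'enyi and Markov inequalities, $|S_k+\eta_{k+1}-\mu k|\le Ad_k$ for all $k\ge0$ with probability at least $1-C/A^2$. On this event, for large $a$, $|Y_a(y)|\le C_A(1+y)$ for all $y\ge0$. Thus $\sup_y|Y_a(y)|/(1+y)$ is tight. Functional convergence now follows from \eqref{strong}, $(*)$ and Skorokhod's representation along subsequences.

The law of the iterated logarithm for $N$ gives $(2\log\log a)^{-1/2}|Y_a(y)|\le\Xi(1+y)$ for large $a$. If $(j_n)$ is nondecreasing, then $a_{n+1}\le(1+o(1))a_n$. So every large $x$ equals $(1+o(1))a_n$ for some $n$, and the limit set along $(a_n)$ is still $\mathcal S$. The functional $\int_0^\infty g(y)e^{-y}\dd y=\int_0^\infty g'(y)e^{-y}\dd y$ maps $\mathcal S$ onto $[-2^{-1/2},2^{-1/2}]$. It remains to apply \eqref{strong} and $(*)$ with $s=1$.
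\end{proof}

\subsection{Late levels. Proof of Theorem~\ref{late}}

Write $j=j_n$, $\theta=\theta_2(a)$ and $\widetilde G_i=G_{i,2}$. The assumption $a_\star<a<\bar a$ gives $\theta a+\lambda(\theta)>0$ and $\theta>\alpha$. Minimality of $\theta$ gives $a+\lambda'(\theta)\le0$. Therefore
\begin{equation}\label{subcrit}
\theta\lambda'(\theta)<\lambda(\theta).
\end{equation}
By \eqref{depois} and \eqref{cramer}, $\E\K(2)=e^{o(j)}n^\theta L(\theta)^j$, which grows exponentially in $j$. By Proposition~\ref{balls}, we may thus replace $\K$ by $\Kb$.

\smallskip
\noindent{\sc Step 1: a decomposition}. We have $(e^xf_{n,1}(x))'=e^xf_{n,2}(x)$ and $\sum_{|u|=1}e^{-V(u)}=1$. Hence
\[
\sum_{|u|=1}f_{n,1}(x+V(u))=f_{n,1}(x)+\int_0^\infty f_{n,2}(x+y)T(y)\dd y,
\]
where $T(y):=\sum_{|u|=1}e^{y-V(u)}\1_{\{0\le y<V(u)\}}$. Let $T^u$ be the copy of $T$ built from $(P_l(u))_{l\in\N}$, and put
\[
\Delta_k(y):=\sum_{|u|=k}(T^u-\E T)(y-V(u)),\qquad q_i(y):=\int f_{n,2}(y+x)U_i(\dd x).
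\]
Summing the increments of $(M_k)$, we obtain
\begin{equation}\label{decomp}
\frac{\Kb-\E\K}{\E\K(2)}=\sum_{k=0}^{j-1}\int_0^\infty\frac{q_{j-k-1}(y)}{q_j(0)}\Delta_k(y)\dd y .
\end{equation}
By \eqref{depois}, $q_i(y)\sim\widetilde G_i(t-y)$ uniformly in $i$ and $y\ge0$.

\smallskip
\noindent{\sc Step 2: the ratios}. Consider any sequence of pairs $(i,x)$ with $i\to\infty$ and $x/i\to a$. By Proposition~\ref{gibbs}, $\widetilde G_{i-1}(x-z)/\widetilde G_i(x)\to e^{-\theta z}/L(\theta)$ for $z$ in the support of $U$.

Consider the set of $y\in\R$ for which $\widetilde G_i(x-y)/\widetilde G_i(x)\to e^{-\theta y}$ along all such sequences. It is a group, and it is closed by \eqref{chernoff}. Taking quotients in the previous limit shows that it contains all differences of points of the support. By the nonlattice assumption it equals $\R$. Hence, for fixed $k$ and $y$,
\begin{equation}\label{pointwise}
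\widetilde G_{i-k}(x-y)/\widetilde G_i(x)\to e^{-\theta y}L(\theta)^{-k}.
\end{equation}

We claim that for every $\eps>0$, all large $n$, all $k\le j$ and all $y\ge0$,
\begin{equation}\label{envelope}
\widetilde G_{j-k}(t-y)/\widetilde G_j(t)\le Ce^{\eps(k+y)}e^{-\theta y}L(\theta)^{-k}.
\end{equation}
By \eqref{pointwise}, if $i$ is large and $x/i$ is close to $a$, then $\widetilde G_i(x-1)\le e^{\eps-\theta}\widetilde G_i(x)$ and $\widetilde G_{i-1}(x)\le e^\eps\widetilde G_i(x)/L(\theta)$. Iteration proves \eqref{envelope} for $k+y\le\delta j$, with some $\delta>0$. For $k+y>\delta j$, use \eqref{chernoff} in the numerator and \eqref{cramer} in the denominator.

\smallskip
\noindent{\sc Step 3: dominated convergence}. By \eqref{subcrit}, we can choose $p\in(1,2]$ and then $\eps>0$ so that $\theta':=\theta-2\eps$ satisfies $e^\eps L(p\theta')^{1/p}<L(\theta)$. We can also arrange that $\theta'>1$ if $\theta>1$, and that $1-p(1-\theta')>\alpha$ if $\theta\le1$.

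In the first case $T(y)\le e^y\le e^{\theta'y}$ for $y\ge0$. In the second case $T(y)\le e^{\theta'y}\sum_lP_l^{\theta'}$, and Jensen's inequality gives $\E(\sum_lP_l^{\theta'})^p\le L(1-p(1-\theta'))<\infty$. So $\|T(y)\|_p\le Ce^{\theta'y}$ in both cases.

The von Bahr--Esseen inequality \cite{BE} states that $\E|\sum X_i|^p\le2\sum\E|X_i|^p$ for martingale differences $X_i$ and $p\in[1,2]$. Applied conditionally on the first $k$ generations, it gives $\|\Delta_k(y)\|_p\le Ce^{\theta'y}L(p\theta')^{k/p}$. Thus
\[
\sum_{k\ge0}e^{\eps k}L(\theta)^{-k}\int_0^\infty e^{(\eps-\theta)y}|\Delta_k(y)|\,\dd y
\]
has finite mean. By \eqref{pointwise}, \eqref{envelope} and dominated convergence, \eqref{decomp} tends a.s.\ to
\[
\sum_{k\ge0}L(\theta)^{-k-1}\int_0^\infty e^{-\theta y}\Delta_k(y)\dd y .
\]
The integral $\int_0^\infty e^{-\theta y}T(y)\dd y$ equals $(\sum_lP_l^\theta-1)/(1-\theta)$ if $\theta\ne1$, and $-\sum_lP_l\log P_l$ if $\theta=1$. In both cases the series telescopes to $\mathcal W(\theta)$. \qed

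\appendix
\section{Appendix: proofs of Propositions~\ref{gibbs}--\ref{balls} and verification of the examples}

\subsection{Proof of Proposition~\ref{gibbs}}

Put $a=t/j$ and $\pi_\theta(\dd x):=e^{-\theta x}U(\dd x)/L(\theta)$. Under $\P_\theta$, let $X_1,X_2,\ldots$ be independent with law $\pi_\theta$, and let $\Sigma_i$ be their partial sums. Define an exchangeable probability measure on $[0,\infty)^j$ by
\[
Q(\dd x):=G_{j,r}(t)^{-1}\phi_r(t-x_1-\cdots-x_j)\,U^{\otimes j}(\dd x).
\]
The integral in \eqref{ratio} is the $L^1$-distance between the $k$-dimensional marginal of $Q$ and $\pi_\theta^{\otimes k}$. Both functions in \eqref{ratio} have $U_k$-integral one and $r$-Lipschitz logarithms. They are therefore locally equicontinuous, and the pointwise assertion follows from \eqref{ratio}.

\smallskip
\noindent{\sc Step 1: Csisz\'ar's argument} \cite{Csi}. Suppose that an exchangeable law on $\R^m$ has density at most $e^{\delta m}$ with respect to $\pi^{\otimes m}$, and let $k\le m$. Relative entropy with respect to a product measure is superadditive. So the $k$-dimensional marginal has relative entropy at most $\delta m/\lfloor m/k\rfloor\le2\delta k$ with respect to $\pi^{\otimes k}$. By Pinsker's inequality, its $L^1$-distance from $\pi^{\otimes k}$ is at most $2(\delta k)^{1/2}$.

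\smallskip
\noindent{\sc Step 2: $a_\infty<\infty$}. We have $\dd Q/\dd\pi_\theta^{\otimes j}\le e^{\theta t}L(\theta)^j/G_{j,r}(t)$. By Step 1 it suffices to prove \eqref{cramer}, and the upper bound there is \eqref{chernoff}.

Write $G_{j,r}(t)=\E_1[e^{\Sigma_j}\phi_r(t-\Sigma_j)]$. Let $I$ be the Legendre transform of $z\mapsto\lambda(1-z)$. The lower bound in Cram\'er's theorem holds for every law on $\R$ \cite[Theorem 2.2.3]{DZ}. It gives
\[
\liminf\frac{\log G_{j,r}(t)}j\ge\sup_x\min_{z\in[0,r]}\big(za_\infty+(1-z)x-I(x)\big)=\min_{z\in[0,r]}\big(za_\infty+\lambda(z)\big).
\]
The equality follows from the minimax theorem and Legendre duality. The last minimum is continuous in $a_\infty$, so \eqref{cramer} follows.

\smallskip
\noindent{\sc Step 3: $a_\infty=\infty$, removal of the largest coordinate}. Now \eqref{cramer} may fail, because one coordinate may carry a large part of $t$. If $L(\alpha)<\infty$, then $\pi_\theta\to\pi_\alpha$ in total variation, and we replace $\theta$ by $\alpha$ from now on. Put $\tau:=\theta-\alpha$.

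Let $Q'$ be the law under $Q$ of the first $j-1$ coordinates, given that the last coordinate is the largest, ties being broken uniformly at random. It is exchangeable, and its $k$-dimensional marginal is within $L^1$-distance $2k/j$ of that of $Q$. With $x=x_1+\cdots+x_{j-1}$, its density with respect to $U^{\otimes(j-1)}$ is at most
\[
\frac{j}{G_j(t)}\int_{[x/j,\infty)}e^{t-x-\max(t-x,y)}U(\dd y).
\]
For $y\ge x/j$ we have $\max(t-x,y)\ge z:=\max(t-x,t/(j+1))$. So the integral is at most
\[
e^{t-x}\int e^{-\max(z,y)}U(\dd y)=e^{t-x-(1-\alpha)z}R(z)\le j^CR(t)e^{\theta(t-x)}.
\]
Here we used $(1-\alpha)z\ge(1-\theta)(t-x)$, and (R) with $t/(j+1)\le z\le t$. On the other hand, (R) gives
\[
G_j(t)\ge\int_{[0,t-a]}G_1(t-x)U_{j-1}(\dd x)\ge j^{-C}R(t)e^{\theta t}L(\theta)^{j-1}J,
\]
where $J:=\E_\theta[e^{-\tau(t-\Sigma_{j-1})}\1_{\{\Sigma_{j-1}\le(j-1)a\}}]$. Hence $\dd Q'/\dd\pi_\theta^{\otimes(j-1)}\le j^C/J$. By Step 1, it remains to show that $J\ge e^{-o(j)}$. If $L(\alpha)<\infty$, then $\tau=0$ and $J\ge\pi_\alpha([0,a])^j=e^{-o(j)}$, since $a\to\infty$.

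\smallskip
\noindent{\sc Step 4: $a_\infty=\infty$ and $L(\alpha)=\infty$}. Then $\tau\to0$, and eventually $\alpha<\theta<1$ and $\E_\theta X_1=a$. By Fubini's theorem,
\[
L(z)=z+z(1-z)\int_0^\infty e^{-(z-\alpha)x}R(x)\dd x,\qquad\alpha<z<1 .
\]
So (R) yields a constant $C_0$ with $L(\alpha+z/2)\le C_0L(\alpha+z)$ for all small $z>0$. This has two consequences.

First, $\E_\theta e^{\tau X_1/2}\le C_0$. Hence $\tau a\le C$ and $\E_\theta(\tau X_1)^2\le C$.

Second, $\psi(z):=\E_\theta e^{-zX_1}=L(\theta+z)/L(\theta)$ satisfies $\psi(2z)\ge\psi(z)/C_0$ for small $z$. Also $\psi(1/a)\ge e^{-1}$ by Jensen's inequality. Therefore, for a suitable fixed $i$ and large $a$,
\[
\P_\theta(X_1\le a/2)\ge\psi(2^i/a)-e^{-2^{i-1}}\ge C_0^{-i}e^{-1}-e^{-2^{i-1}}=:c_0>0 .
\]

By Markov's inequality, $\P_\theta(\Sigma_{j-3}\le(j-2)a)\ge1/j$. Sums of independent nonnegative variables with bounded second moments have sub-Gaussian lower tails, so
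\[
\P_\theta\big(\tau\Sigma_{j-3}<\tau(j-3)a-j^{2/3}\big)\le e^{-cj^{1/3}}.
\]
Requiring in addition that $X_{j-2},X_{j-1}\le a/2$, we obtain
\[
J\ge c_0^2\big(j^{-1}-e^{-cj^{1/3}}\big)e^{-3\tau a-j^{2/3}}=e^{-o(j)}.
\]
This completes the proof. \qed

\subsection{Proof of Proposition~\ref{lp}}

Choose $x_0\ge1$ with $U(x_0)>1$. Admissibility gives $h_i(y)\ge U(x_0)h_{i+1}(y+x_0)$. With $i=\lfloor\min(k,x)/x_0\rfloor$ we get $h_k(x)\le h_i(ix_0)\le U(x_0)^{-i}$. This is the first bound in \eqref{decay}.

Put $\delta:=|\lambda(2)|/4$. Then
\begin{equation}\label{left}
U_k(\delta k)\le e^{2\delta k}L(2)^k=L(2)^{k/2}.
\end{equation}
Since $\int h_k\dd U_k=1$ and $h_k\le1$, the integral $\int h_k^p\dd U_k$ is at most $h_k(0)^{p-1}$. It is also at most $U_k(\delta k)+h_k(\delta k)^{p-1}$. This proves the second bound.

Let $N^u$ be the copy of $N$ built from $(P_l(u))_{l\in\N}$. By \eqref{fubini},
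\[
M_{k+1}-M_k=\sum_{|u|=k}\int_{[V(u),\infty]}(N^u-U)(y-V(u))\,H_{k+1}(\dd y).
\]
Given the first $k$ generations, the summands are independent and centred. By Minkowski's inequality, their $L^p$-norms are at most $A_1h_{k+1}(V(u))+A_2h_k(V(u))$. The von Bahr--Esseen inequality gives \eqref{incr}. \qed

\subsection{Proofs of Propositions~\ref{as} and~\ref{balls}}

Both rest on a maximal inequality, proved by the usual bracketing of monotone functions.

\begin{lemma}\label{bracket}
Let $p\in(1,2]$. Let $\Phi,\Psi$ be nondecreasing right-continuous random functions on $[0,\infty)$, or nondecreasing random sequences. Let $\Lambda\ge0$ be nondecreasing and deterministic. Assume that, for $x\le y$,
\[
\E|\Phi(x)-\Psi(x)|^p\le A\Lambda(x),\qquad\|\Psi(y)-\Psi(x)\|_p\le A(\Lambda(y)-\Lambda(x)).
\]
If $(2p-1)/p^2<\gamma<1$, then
\[
\E\sup_x\frac{|\Phi(x)-\Psi(x)|}{(1+\Lambda(x))^\gamma}\le C(A,p,\gamma).
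\]
If $\Psi$ is deterministic and $p=2$, this holds for $2/3<\gamma<1$.
\end{lemma}

\begin{proof}
For $q>1$ and $l\in\N$, let $I_l:=\{x:l^q\le1+\Lambda(x)<(l+1)^q\}$ and $\zeta_l:=\sup_{I_l}|\Phi-\Psi|$. On $[x,y]\subset I_l$, monotonicity gives
\[
|\Phi-\Psi|\le|\Phi(x)-\Psi(x)|+|\Phi(y)-\Psi(y)|+\Psi(y)-\Psi(x).
\]
Exhausting $I_l$ by such intervals yields $\E\zeta_l^p\le C(l^q+l^{(q-1)p})$. For $q=p/(p-1)$ this is at most $Cl^q$. Then $\sum_ll^{-q\gamma p}\E\zeta_l^p\le C$ as soon as $\gamma>(2p-1)/p^2$.

If $\Psi$ is deterministic and $p=2$, take $q=1/(1-\gamma)$, so that $l^{q-1}=l^{q\gamma}$. Then $\E(\zeta_l-Cl^{q\gamma})_+^2\le Cl^q$, and $\sum_ll^{q-2q\gamma}<\infty$ for $\gamma>2/3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{as}]
Let $D^u$ be the copy of $D$ attached to $u$, and put
\[
Z_k^D(x):=\sum_{|u|=k}D^u\1_{\{V(u)\le x\}},\qquad v_k:=\min_{|u|=k}V(u).
\]
Conditionally on the first $k$ generations, apply Lemma~\ref{bracket} to
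\[
(\Phi,\Psi,\Lambda)=(Z_k^D,\,Z_k,\,Z_k)\quad\text{and}\quad(Z_{k+1},\ Z_k^D*U,\ Z_k+Z_k*U).
\]
Its hypotheses follow from (S) and the inequalities of von Bahr--Esseen and Minkowski, with a deterministic $A$ independent of $k$. All these functions vanish to the left of $v_k$, and $\Lambda\ge1$ on $[v_k,\infty)$. We obtain $\gamma<1$ and random variables $\Xi_k$ with $\sup_k\E\Xi_k<\infty$ such that
\begin{equation}\label{key}
|Z_{k+1}-Z_k*U|\le\Xi_k\big((Z_k^\gamma)*U+(Z_k+Z_k*U)^\gamma\big).
\end{equation}
In particular $Z_{k+1}\le(1+2\Xi_k)(Z_k+Z_k*U)$. The last assertion of the proposition follows by induction.

Inequality \eqref{key} does not involve $h$. Integrate it against $H_{k+1}$, and use \eqref{fubini} and H\"older's inequality on $[v_k,\infty]$. For every admissible family this gives
\begin{equation}\label{key2}
|M_{k+1}-M_k|\le\Xi_kM_k^\gamma\big(h_k(v_k)^{1-\gamma}+2h_{k+1}(v_k)^{1-\gamma}\big).
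\end{equation}
Almost surely $\Xi_k=O(k^2)$. By \eqref{left} and the Borel--Cantelli lemma, $v_k>\delta k$ for large $k$. So \eqref{decay} yields $h_k(v_k)\le\Xi e^{-ck}$ for all $h$ and $k$. It follows that $|M_{k+1}-M_k|\le\Xi e^{-ck}(1+M_k)$. Hence $M_k$ is bounded uniformly in $k$ and $h$, and (a) follows.

For $k\ge1$ we also have $h_k(v_k)\le h_1(0)$. So \eqref{key2} gives $\sum_{k\ge1}|M_{k+1}-M_k|\le\Xi h_1(0)^{(1-\gamma)/2}$. The second application of the lemma, with $k=0$, gives $|N-DU|\le\Xi(1+U)^\gamma$. Integrating against $H_1$, we get $|M_1-D|\le\Xi h_1(0)^{1-\gamma}$. This proves (b).

If $D=1$ and $p=2$, then $Z_k^D=Z_k$. The first terms on the right of \eqref{key} and \eqref{key2} are absent, and we may take $\gamma\in(2/3,7/10)$. Since $h_{k+1}(v_k)\le\min(h_2(0),\Xi e^{-ck})$ for $k\ge1$, summation proves (c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{balls}]
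Condition on the weights. Removing a ball decreases $\K$ by one if the ball is alone in its box. Otherwise it decreases $n-\K$ by one. At most $\K$ balls are alone, and at most $2(n-\K)$ are not. By the Efron--Stein inequality \cite[Theorem 3.1]{BLM}, the conditional variance of $\K$ is at most $\min(\Kb,2(n-\Kb))$. This proves the first claim.

For each $j$, apply Lemma~\ref{bracket} with $p=2$ and $\gamma=4/5$ to the nondecreasing sequences $(\K)_n$ and $(n-\K)_n$. In each case take $\Psi=\Lambda$ equal to the conditional mean. The resulting suprema have means bounded in $j$, so they are a.s.\ $O(j^2)$. This proves the second claim.

The third claim follows by summing over boxes the bounds $f_{n,1}(x)\le\min(1,z)$ and $z-f_{n,1}(x)\le\min(z,z^2)$, where $z=ne^{-x}$.
\end{proof}

\subsection{Proofs of Lemma~\ref{examples} and Corollary~\ref{sb}}\label{app:ex}

\begin{proof}[Proof of Lemma~\ref{examples}]
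Part (a) is immediate, since $U$ and $\|N(x)\|_p$ are bounded.

(b) Let $\nu(x)=\#\{k\ge0:S_k\le x\}$, $\mathcal U:=\E\nu$ and $\tilde\nu:=\nu-\mathcal U$. Let $F$ be the distribution function of $\eta$. Then $U=\mathcal U*F$ and
\begin{equation}\label{prw}
N-U=(N-\nu*F)+\tilde\nu*F .
\end{equation}
The renewal function $\mathcal U$ is subadditive and unbounded. Hence
\[
0\le\mathcal U(x)-U(x)\le\E\,\mathcal U(\min(x,\eta))=o(\mathcal U(x)).
\]
So $U\sim\mathcal U$, and (R) holds with $\alpha=0$. Condition (M) follows from $N\le\nu$ and $\E\nu(x)^2\le2\,\mathcal U(x)^2$.

The first term in \eqref{prw} is the sum of the martingale differences $\1_{\{S_k+\eta_{k+1}\le x\}}-F(x-S_k)$. Therefore
\begin{equation}\label{mart}
\E(N-\nu*F)(x)^2\le\mathcal U(x)-U(x)=o(U(x)).
\end{equation}
Let $\E\xi^p<\infty$. The von Bahr--Esseen inequality and Wald's identity bound both $\E|S_{\nu(x)}-\mu\nu(x)|^p$ and $\E(S_{\nu(x)}-x)^p$ by $C\,\mathcal U(x)$. Thus $\E|\tilde\nu(x)|^p\le C\,\mathcal U(x)$. Now \eqref{prw} and \eqref{mart} give (S) with $D=1$.

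(c) We use the representation in \cite{PY}. Let $\mathcal N$ be a unit rate Poisson process with arrival times $\Gamma_k$, and put $\mathcal T:=\sum_k\Gamma_k^{-1/\alpha}$, a positive $\alpha$-stable variable. The ranked weights are $\Gamma_k^{-1/\alpha}/\mathcal T$, under the law with density proportional to $\mathcal T^{-\vartheta}$. Thus $N(x)=\mathcal N(\mathcal T^{-\alpha}e^{\alpha x})$.

The density lies in $L^q$ for some $q>1$. By H\"older's inequality, $\mathcal T^{-\alpha}$ and $\sup_{z\ge0}|\mathcal N(z)-z|/(1+z)^{2/3}$ have all moments under the new law too. Hence $\|N(x)-\mathcal T^{-\alpha}e^{\alpha x}\|_2\le Ce^{2\alpha x/3}$ and $U(x)=e^{\alpha x}\E\mathcal T^{-\alpha}+O(e^{2\alpha x/3})$. This gives (R), $L(\alpha)=\infty$, and (S) with $p=3/2$ and $D=\mathcal T^{-\alpha}/\E\mathcal T^{-\alpha}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sb}]
We use the following facts of renewal theory. In case (a), $\mathcal U(x)\sim x/\mu$, the function $b$ is regularly varying of index $1/\beta$, and $b(x)\ge cx^{1/2}$ for large $x$. The processes $(\nu(xy)-xy/\mu)/b(x)$ converge to $Y$ in the $M_1$-topology \cite[Section 7.3]{Whi}. For $y=1$, the absolute moments of order $p<\beta$ converge as well \cite{IMM}. In particular $\mathcal U(x)-x/\mu=o(b(x))$.

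In case (b), $\mathcal U$ is regularly varying of index $\beta$, and $\nu(xy)/\mathcal U(x)$ converges to the continuous process $\mathcal I(y)$ in the $J_1$-topology; see \cite[Section 8.6]{BGT} and \cite[Section 13.6]{Whi}. Here we take $b=U$, $p=2$ and $Y(y)=\mathcal I(y)-y^\beta$.

In both cases, conditions (i) and (ii) of Theorem~\ref{fluct} hold with $\tilde\nu$ in place of $N-U$. By \eqref{prw} and \eqref{mart}, (i) also holds for $N-U$. Moreover, for large $x$ and all $y\ge0$,
\[
\E|\tilde\nu(x-y)-\tilde\nu(x)|\le\min\big(2\,\mathcal U(y),Cb(x)\big).
\]
Integrate this against $F$ and use dominated convergence. Together with \eqref{mart}, we obtain $\E|N(x)-U(x)-\tilde\nu(x)|=o(b(x))$. So (ii) holds for $N-U$, and Theorem~\ref{fluct} applies.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BE} B. von Bahr and C.-G. Esseen, Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.} 36 (1965), 299--303.
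\bibitem{Ber} J. Bertoin, Asymptotic regimes for the occupancy scheme of multiplicative cascades. \emph{Stoch. Proc. Appl.} 118 (2008), 1586--1605.
\bibitem{Big} J. D. Biggins, Uniform convergence of martingales in the branching random walk. \emph{Ann. Probab.} 20 (1992), 137--151.
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular variation}. Cambridge University Press, 1987.
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration inequalities}. Oxford University Press, 2013.
\bibitem{Bra} O. Braganets, Laws of the iterated logarithm for iterated perturbed random walks. arXiv:2503.20029.
\bibitem{BI} O. Braganets and A. Iksanov, On intermediate levels of a nested occupancy scheme in random environment generated by stick-breaking: the case of heavy tails. \emph{Probab. Math. Statist.} 45 (2025), 1--32.
\bibitem{Bre} L. Breiman, \emph{Probability}. Addison-Wesley, 1968.
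\bibitem{BDI} D. Buraczewski, B. Dovgay and A. Iksanov, On intermediate levels of nested occupancy scheme in random environment generated by stick-breaking I. \emph{Electron. J. Probab.} 25 (2020), no. 123.
\bibitem{BIM} D. Buraczewski, A. Iksanov and A. Marynych, Convolution powers of unbounded measures on the positive half-line. arXiv:2404.04955.
\bibitem{Csi} I. Csisz\'ar, Sanov property, generalized $I$-projection and a conditional limit theorem. \emph{Ann. Probab.} 12 (1984), 768--793.
\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large deviations techniques and applications}, 2nd ed. Springer, 1998.
\bibitem{FHN} M. Fuchs, H.-K. Hwang and R. Neininger, Profiles of random trees: limit theorems for random recursive trees and binary search trees. \emph{Algorithmica} 46 (2006), 367--407.
\bibitem{Gne} A. Gnedin, The Bernoulli sieve. \emph{Bernoulli} 10 (2004), 79--96.
\bibitem{GI} A. Gnedin and A. Iksanov, On nested infinite occupancy scheme in random environment. \emph{Probab. Theory Related Fields} 177 (2020), 855--890.
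\bibitem{GK} R. Gr\"ubel and Z. Kabluchko, Edgeworth expansions for profiles of lattice branching random walks. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 53 (2017), 2103--2134.
\bibitem{Gut} A. Gut, \emph{Stopped random walks}, 2nd ed. Springer, 2009.
\bibitem{IK} A. Iksanov and Z. Kabluchko, Weak convergence of the number of vertices at intermediate levels of random recursive trees. \emph{J. Appl. Probab.} 55 (2018), 1131--1142.
\bibitem{IKK} A. Iksanov, Z. Kabluchko and V. Kotelnikova, A law of the iterated logarithm for iterated random walks, with application to random recursive trees. arXiv:2212.13441.
\bibitem{IM} A. Iksanov and B. Mallein, Late levels of nested occupancy scheme in random environment. \emph{Stoch. Models} 38 (2022), 130--166.
\bibitem{IMM} A. Iksanov, A. Marynych and M. Meiners, Moment convergence of first-passage times in renewal theory. \emph{Statist. Probab. Lett.} 119 (2016), 134--143.
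\bibitem{IMR} A. Iksanov, A. Marynych and B. Rashytov, Stable fluctuations of iterated perturbed random walks in intermediate generations of a general branching process tree. arXiv:2202.07897.
\bibitem{IMS} A. Iksanov, A. Marynych and I. Samoilenko, On intermediate levels of nested occupancy scheme in random environment generated by stick-breaking II. arXiv:2011.12231.
\bibitem{Jos} A. Joseph, A phase transition for the heights of a fragmentation tree. \emph{Random Structures Algorithms} 39 (2011), 247--274.
\bibitem{Lyo} R. Lyons, A simple path to Biggins' martingale convergence for branching random walk. In \emph{Classical and modern branching processes}, Springer, 1997, 217--221.
\bibitem{Ma} H. Ma, Extremal separation times and clade-count dynamics in fragmentation trees: a freezing transition. arXiv:2609.14325.
\bibitem{PY} J. Pitman and M. Yor, The two-parameter Poisson--Dirichlet distribution derived from a stable subordinator. \emph{Ann. Probab.} 25 (1997), 855--900.
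\bibitem{Sto} J. Stonner, Large deviations for the branching random walk with heavy-tailed associated random walk -- a principle of one big jump. arXiv:2603.16316.
\bibitem{Whi} W. Whitt, \emph{Stochastic-process limits}. Springer, 2002.
\end{thebibliography}

\end{document}
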